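\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{structlem}{Structural Lemma}
\theoremstyle{definition}
\newtheorem{clm}{Claim}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\hfill$\diamondsuit$\par\smallskip}
\def\vph{\varphi}

\title{A Short Proof of Kempe Equivalence for\\ List Edge-Colorings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston proved that any two list edge-colorings of a planar graph with maximum
degree $\Delta$ are joined by a sequence of Kempe swaps that respect the lists,
if the lists have size $\Delta+1$ and $\Delta\ge 9$, or if they have size
$\Delta$ and $\Delta\ge 15$. We give one short, self-contained proof of both
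results. It also lowers the second threshold to 14. The main step uses the
kernel method to show that Kempe swaps outside an even cycle can be lifted to
the whole graph, even when the colorings of the cycle itself are not all
equivalent.
\end{abstract}

\section{Introduction and Main Results}

A \emph{Kempe swap} in a properly colored graph exchanges two colors on one
component of the subgraph that these colors induce. Las Vergnas and
Meyniel~\cite{LVM} showed that such swaps connect all $k$-colorings of a
$(k-1)$-degenerate graph. The same holds for connected $k$-regular graphs with
$k\ge 3$, apart from the triangular prism~\cite{FJP,BBFJ}.

Now give each vertex $v$ of a graph $J$ a finite list $L(v)$ of colors. We call
$L$ a \emph{$k$-assignment} if every list has size $k$. An \emph{$L$-coloring}
is a proper coloring that takes the color of each vertex from its list. Two
$L$-colorings are \emph{$L$-equivalent} if some sequence of Kempe swaps leads
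from one to the other and passes only through $L$-colorings. We say that $J$ is
\emph{$L$-swappable} if its $L$-colorings are pairwise $L$-equivalent. Cranston
and Mahmoud~\cite{CM} extended the results above to lists. Lists with
$|L(v)|\ge d(v)$ were then studied for 4-connected graphs by Chakraborty,
Feghali, and Mahmoud~\cite{CFM}, and for 3-connected graphs by Wang~\cite{Wang}.

Our subject is line graphs of planar graphs. Borodin~\cite{Borodin} proved that
a planar graph is $(\Delta+1)$-edge-choosable when $\Delta\ge 9$, and is
$\Delta$-edge-choosable when $\Delta\ge 14$. These thresholds were later lowered
to 8 and 12, in~\cite{Bonamy} and~\cite{BKW} respectively.
Cranston~\cite{Cranston} proved versions of Borodin's theorems for swappability,
with thresholds 9 and 15. We reprove both, and we reach Borodin's original
threshold in the second as well as the first.

\begin{mainthm}\label{main1}
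The line graph of a simple planar graph with maximum degree $\Delta\ge 9$ is
$L$-swappable for every $(\Delta+1)$-assignment $L$.
\end{mainthm}

\begin{mainthm}\label{main2}
The line graph of a simple planar graph with maximum degree $\Delta\ge 14$ is
$L$-swappable for every $\Delta$-assignment $L$.
\end{mainthm}

Borodin's proofs delete either a single edge or an even cycle. The obstacle to
copying them is that an even cycle with lists of size 2 need not be swappable.
The proof in~\cite{Cranston} therefore deletes larger subgraphs: barbells,
$\theta$-graphs, and $K_{2,4}$. It shows that their line graphs are swappable
by four case analyses, transfers this to the whole graph by an extension lemma
from~\cite{CM}, and finds the subgraphs by two discharging arguments. (The later
theorems in~\cite{CFM,Wang} do not replace these case analyses, since most of
the line graphs involved are not 3-connected.) We keep the framework of a
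minimal counterexample from~\cite{Cranston}, but we go back to deleting just an
even cycle. One lifting lemma then replaces the extension lemma and the case
analyses, and one discharging rule serves for both theorems. The only outside
result that we use is Euler's formula.

\subsection{Proof Outline}

Here we state three lemmas on swappability and one structural lemma, and deduce
the Main Theorems. The lemmas are proved in Sections~\ref{swap-sec}
and~\ref{struct-sec}. The first is the list version~\cite{CM,Cranston} of a
lemma of Las Vergnas and Meyniel~\cite{LVM}.

\begin{lem}\label{vertex-lem}
Let $L$ be a list assignment for a graph $J$, and let $v$ be a vertex with
$|L(v)|>d(v)$. If $J-v$ is $L$-swappable, then so is $J$.
\end{lem}

The next lemma is the heart of the proof. Its closest predecessor is the
extension lemma of~\cite{CM}, which assumes that the deleted subgraph is
swappable and so does not apply to cycles.

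\begin{lem}\label{cycle-lem}
Let $L$ be a list assignment for a graph $J$, and let $C$ be an induced even
cycle with $|L(v)|\ge d_J(v)$ for all $v\in V(C)$. Suppose that $J-C$ is
$L$-swappable. If $\vph$ is an $L$-coloring of $J$ and $\sigma$ is an
$L$-coloring of $J-C$, then $\vph$ is $L$-equivalent to some extension of
$\sigma$.
\end{lem}

So to show that $J$ is $L$-swappable, we need just \emph{one} coloring of $J-C$
whose extensions are pairwise $L$-equivalent. We get one by choosing the color
of a single vertex with care. In line graphs this yields the following lemma. We
call $G$ \emph{$L$-edge-swappable} if its line graph is $L$-swappable.

\begin{lem}\label{reduc-lem}
Let $L$ assign a list of size $k$ to each edge of a simple graph $G$. Let $B$ be
a connected bipartite subgraph of $G$, other than $K_{2,3}$, with more edges
than vertices. Suppose that each edge of $B$ is adjacent to at most $k$ other
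edges of $G$. If every proper subgraph of $G$ is $L$-edge-swappable, then so is
$G$.
\end{lem}

To treat both Main Theorems together, call a pair of integers $(t,D)$
\emph{admissible} if either $t=3$ and $D\ge 9$, or $t=2$ and $D\ge 14$. Let
$G_{t,D}$ be the bipartite subgraph of $G$ that consists of all vertices of
degree $t$, all vertices of degree $D$, and all edges between these two sets.

\begin{structlem}
Let $(t,D)$ be admissible. If $G$ is a simple plane graph with at least one edge
and with $\Delta(G)\le D$, then
\begin{itemize}
\item[(C1)] some edge $vw$ has $d(v)+d(w)<t+D$; or
\item[(C2)] some component of $G_{t,D}$ has more edges than vertices and is not
$K_{2,3}$.
\end{itemize}
\end{structlem}

Main Theorems~\ref{main1} and~\ref{main2} are the cases $(t,D)=(3,\Delta)$ and
$(t,D)=(2,\Delta)$ of the next result.

\begin{thm}\label{strong-thm}
Let $(t,D)$ be admissible, and let $k:=t+D-2$. If $G$ is a simple planar graph
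with $\Delta(G)\le D$, and $L$ assigns a list of size $k$ to each edge, then $G$
is $L$-edge-swappable.
\end{thm}

\begin{proof}
Take a counterexample $G$ with the fewest edges, and then with the fewest
vertices. It has an edge, and its proper subgraphs are all $L$-edge-swappable.
If (C1) holds, then $vw$ is adjacent to $d(v)+d(w)-2<k$ other edges, so we apply
Lemma~\ref{vertex-lem} to the line graph. Each edge of $G_{t,D}$ is adjacent to
exactly $k$ other edges of $G$, so if (C2) holds we apply Lemma~\ref{reduc-lem}.
Either way $G$ is $L$-edge-swappable, a contradiction.
\end{proof}

\subsection{Definitions and Terminology}

All graphs are finite and simple. The numbers of vertices and edges of $G$ are
$|G|$ and $\|G\|$. An \emph{$i$-vertex} has degree $i$, and $\ell(f)$ is the
length of the boundary walk of a face $f$. Two edges are \emph{adjacent} if they
share an end. We use the same name for a list assignment and its restrictions to
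subgraphs. Given a partial $L$-coloring, a color is \emph{available} at an
uncolored vertex $v$ if it lies in $L(v)$ and appears on no neighbor of $v$.

\section{Swappability Lemmas}\label{swap-sec}

Call two $L$-colorings \emph{$\alpha,\beta$-close} if every color other than
$\alpha$ and $\beta$ is used on the same set of vertices in both. Call them
\emph{close} if this holds for some $\alpha$ and $\beta$. Colorings that differ
by one Kempe swap are close. Conversely, if two $L$-colorings are
$\alpha,\beta$-close, then on each component of the subgraph colored $\alpha$
and $\beta$ they either agree or differ by a swap. We can perform these swaps
one at a time, and every vertex always has one of its two given colors. So
\emph{two $L$-colorings are $L$-equivalent exactly when they are joined by a
sequence of $L$-colorings in which consecutive terms are close.}

We use two simple observations about a partial $L$-coloring $\sigma$. Let $A$
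assign to each uncolored vertex its set of available colors.
\begin{enumerate}
\item[(O1)] If $v$ is uncolored and $|L(v)|\ge d(v)$, then $|A(v)|$ is at least
the number of uncolored neighbors of $v$.
\item[(O2)] The extensions of $\sigma$ correspond to the $A$-colorings of the
uncolored subgraph. Close $A$-colorings give close extensions, so $A$-equivalent
colorings give $L$-equivalent extensions.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{vertex-lem}]
Every $L$-coloring of $J-v$ extends to $v$, and any two of its extensions are
close. So it is enough to show that two $\alpha,\beta$-close $L$-colorings of
$J-v$ have close extensions. They leave the same colors outside
$\{\alpha,\beta\}$ available at $v$. If there is such a color, use it on $v$ in
both. Otherwise, all of their extensions give $v$ the color $\alpha$ or $\beta$,
and so are $\alpha,\beta$-close.
\end{proof}

\begin{cor}[\cite{CM,Cranston}]\label{surplus-cor}
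Suppose that $J$ is connected, that $|L(v)|\ge d(v)$ for every vertex $v$, and
that $|L(r)|>d(r)$ for some vertex $r$. Then $J$ has an $L$-coloring and is
$L$-swappable.
\end{cor}

\begin{proof}
List the vertices from farthest from $r$ to nearest. Each vertex $v$ has fewer
than $|L(v)|$ earlier neighbors. So greedy coloring succeeds, and
Lemma~\ref{vertex-lem} applies as each vertex is added.
\end{proof}

To prove Lemma~\ref{cycle-lem} we use the kernel method of Bondy, Boppana, and
Siegel (see~\cite[Remark~2.4]{AT} and~\cite{Galvin}). This method assigns one
color at a time and never looks at later colors, a feature known from online
list coloring~\cite{Schauz,Zhu}. So if we leave $\alpha$ and $\beta$ for last, it
turns $\alpha,\beta$-close inputs into $\alpha,\beta$-close outputs. The digraph
in Claim~\ref{reach-clm} is a standard tool for recoloring; see, for
example,~\cite{CCC}.

\begin{proof}[Proof of Lemma~\ref{cycle-lem}]
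Let $\vph'$ be the restriction of $\vph$ to $J-C$. Since $J-C$ is $L$-swappable,
$\vph'$ is joined to $\sigma$ by a sequence in which consecutive colorings are
close. By induction on its length, we may assume that $\vph'$ and $\sigma$ are
$\alpha,\beta$-close. For $v\in V(C)$, let $A(v)$ and $A^*(v)$ be the sets of
colors available at $v$ under $\vph'$ and under $\sigma$. Both have size at
least 2 by (O1), and they contain the same colors outside $\{\alpha,\beta\}$.

The following \emph{procedure} colors $C$ from any lists of size at least 2.
Choose one of the two directions around $C$, and write $v^+$ for the successor
of $v$. Go through the colors in a fixed order that ends with $\alpha,\beta$. On
reaching a color $\gamma$, let $U$ be the set of uncolored vertices with
$\gamma$ in their lists, and use $\gamma$ on any independent set $K\subseteq U$
such that
\[
v^+\in K\quad\text{for all } v\in U\setminus K.
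\]
Such a set exists. If $U=V(C)$, take alternate vertices of the even cycle.
Otherwise $U$ induces a union of paths, and we take alternate vertices of each
path, working backward from its last vertex. A vertex $v$ lies in $U\setminus K$
only at the step when $v^+$ is colored, so this happens at most once. Its list
has at least two colors, so $v$ gets colored. Call an $A$-coloring of $C$ an
\emph{output} if some run of the procedure produces it from the lists $A$.

\begin{clm}\label{mirror-clm}
Every output $\theta$ is $\alpha,\beta$-close to some $A^*$-coloring $\theta^*$
of $C$.
\end{clm}
\begin{clmproof}
Run the procedure on $A^*$. Until we reach $\alpha$, we can make the same
choices as in the run that produced $\theta$, since the sets $U$ are the same.
Then finish the run in any way.
\end{clmproof}

\begin{clm}\label{reach-clm}
Every $A$-coloring $\psi$ of $C$ is $A$-equivalent to an output.
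\end{clm}
\begin{clmproof}
Fix an output $\theta$. By Corollary~\ref{surplus-cor}, we may assume that
$|A(v)|=2$ for all $v$. Replace $\psi$ with an $A$-equivalent coloring that
agrees with $\theta$ on as many vertices as possible. Let $W$ be the set where
they still differ. We may assume that $W\ne\emptyset$. Note that
$A(v)=\{\psi(v),\theta(v)\}$ for all $v\in W$.

Draw an arc $v\to w$ whenever $vw\in E(C)$ and $\theta(v)=\psi(w)$. Both
colorings are proper, so both ends of every arc lie in $W$. In this digraph on
$W$, let $Q$ be a strong component that no arc leaves. Changing $\psi$ to
$\theta$ on $Q$ then gives another $A$-coloring. If we have both $v\to w$ and
$w\to v$, then $A(v)=A(w)$. So if every arc inside $Q$ has its reverse, then all
vertices of $Q$ have the same list, and the new coloring is close to $\psi$.
This contradicts the choice of $\psi$.

Hence some arc inside $Q$ has no reverse. This arc lies on a directed cycle of
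length at least 3, which can only be $C$ itself. In this direction around $C$,
we have $A(v)=\{\psi(v),\psi(v^+)\}$ for every $v$. But now $\psi$ is an output,
since for each color $\gamma$ we may take $K:=\psi^{-1}(\gamma)$.
\end{clmproof}

By Claim~\ref{reach-clm} and (O2), $\vph$ is $L$-equivalent to $\vph'\cup\theta$
for some output $\theta$. By Claim~\ref{mirror-clm}, this coloring is
$\alpha,\beta$-close to $\sigma\cup\theta^*$, which is an $L$-coloring that
extends $\sigma$.
\end{proof}

In the next proof we give an edge a color that one of its neighbors cannot use.
This device is also central in~\cite{Cranston,CM,CFM}.

\begin{proof}[Proof of Lemma~\ref{reduc-lem}]
We first find a connected subgraph $H$ of $B$ with $\|H\|>|H|$, and a path $xyz$
in $H$, such that
\begin{equation}\label{path-eq}
yz \text{ lies on a cycle of } H \qquad\text{and}\qquad d_H(x)<d_H(z).
\end{equation}
Start with a minimal connected subgraph $H$ of $B$ such that $\|H\|>|H|$. By
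minimality, $H$ has minimum degree at least 2 and $\|H\|=|H|+1$. Thus
$\sum_v(d_H(v)-2)=2$, so $H$ has at most two vertices of degree at least 3. Call
these \emph{branch vertices}. Every cycle of $H$ contains one, since $H$ is
connected and is not a cycle.

Suppose that no path of $H$ satisfies~\eqref{path-eq}. Then two steps along any
cycle, in either direction, lead from a branch vertex to another branch vertex.
So there are exactly two branch vertices, and every cycle of $H$ is a 4-cycle on
which they are opposite. Since $H$ has at least two cycles, it contains
$K_{2,3}$, and by minimality $H=K_{2,3}$. As $B$ is connected and bipartite and
$B\ne H$, it has an edge $xy$ with $y\in V(H)$ and $x\notin V(H)$. Add $x$ and
$xy$ to $H$, and let $z$ be any other neighbor of $y$ in $H$.
Now~\eqref{path-eq} holds.

Let $X:=H-yz$. This graph is connected and $\|X\|\ge|X|$, so it contains a cycle
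$C$, which is even. We may assume that the edges of $G$ have an $L$-coloring.
Take one, and uncolor $E(H)$. Let $p:=d_H(x)+d_H(y)-2$. By (O1)
and~\eqref{path-eq}, at least $p$ colors are available at $xy$, and more than
$p$ are available at $yz$. So we can color $yz$ in such a way that at least $p$
colors remain available at $xy$. Call the resulting coloring of $G-E(X)$
$\sigma$.

Under $\sigma$, each edge of $X$ has at least as many available colors as it has
adjacent edges in $X$, by (O1). The edge $xy$ has more, since it is adjacent to
only $p-1$ edges of $X$. By Corollary~\ref{surplus-cor} and (O2), $\sigma$ has
an extension $\tau$ to all of $E(G)$, and all extensions of $\sigma$ are
$L$-equivalent.

The edges of $C$ induce an even cycle in the line graph of $G$, and $G-E(C)$ is
$L$-edge-swappable. So by Lemma~\ref{cycle-lem}, each $L$-coloring of $E(G)$ is
$L$-equivalent to one that agrees with $\tau$ outside $E(C)$. The latter extends
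$\sigma$, and hence is $L$-equivalent to $\tau$.
\end{proof}

\section{Proof of the Structural Lemma}\label{struct-sec}

We use discharging. The idea of pooling charge over a subgraph like $G_{t,D}$
comes from earlier work; see~\cite{CH,Cranston}. We first deal with the faces
once and for all, by a form of the usual triangulation step in proofs about
edges of small degree sum. After that, charge moves only between vertices.

\begin{lem}\label{euler-lem}
Let $S$ be an independent set in a plane graph with at least one vertex. Let
$s(v)$ be the number of neighbors of $v$ in $S$, and let
$m(v):=\max\{d(v),2s(v)\}$. Then $\sum_v(m(v)-6)<0$.
\end{lem}

\begin{proof}
We may treat each component separately, and the claim is clear for a component
with at most two vertices. So assume that the graph is connected and that every
face has length at least 3. A \emph{corner} at $v$ is one of the $d(v)$ angles
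between consecutive edges around $v$. Call it \emph{special} if the edges on
both of its sides lead to $S$. At most $2(d(v)-s(v))$ corners at $v$ are not
special, so at least $m(v)-d(v)$ are special.

Since $S$ is independent, a face of length 3 has no special corner, and no face
has two consecutive special corners. Also $\ell/2\le 2\ell-6$ when $\ell\ge 4$.
So every face $f$ has at most $2\ell(f)-6$ special corners. By Euler's formula,
\[
\sum_v(m(v)-6)\le\sum_v(d(v)-6)+\sum_f(2\ell(f)-6)=-12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Structural Lemma]
Suppose that (C1) and (C2) both fail, and discard any isolated vertices.
Throughout, $d$ denotes degree in $G$. Every edge $vw$ has
$d(v)+d(w)\ge t+D\ge 12$. So $G$ has minimum degree at least $t$, and every
neighbor of a $t$-vertex is a $D$-vertex. The set $S$ of vertices of degree 3,
4, or 5 is independent.

Form $G'$ by deleting all 2-vertices of $G$ (there are none if $t=3$). This
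graph is nonempty, and only $D$-vertices have lost neighbors. Define $s(v)$ and
$m(v)$ as in Lemma~\ref{euler-lem}, for the graph $G'$ and the set $S$. Note
that $s(v)\le\lfloor m(v)/2\rfloor$. Give each vertex $v$ of $G'$ the charge
$m(v)-6$, so the total charge is negative. We apply a single rule.
\begin{enumerate}
\item[(R)] Each vertex of $S$ takes $1$, $1/2$, or $1/5$ from each of its
neighbors, according to whether its degree is $3$, $4$, or $5$.
\end{enumerate}
We will reach a contradiction by showing that the total charge is now
nonnegative.

Each $v\in S$ has $m(v)=d(v)$, and so ends with 0. Next consider a vertex $v$
with $6\le d(v)<D$, and write $m:=m(v)\ge d(v)$. If $v$ has no neighbor in $S$,
it ends with $m-6\ge 0$. Otherwise, let $i$ be the least degree of a neighbor of
$v$ in $S$.
\begin{itemize}
\item If $i=5$, then $m\ge 7$, and $v$ ends with at least $m-6-m/10>0$.
\item If $i=4$, then $m\ge 8$, and $v$ ends with at least $m-6-m/4\ge 0$.
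\item If $i=3$, then $t=2$, because $v$ is not a $D$-vertex. So $m\ge 13$, and
$v$ ends with at least $m-6-m/2>0$.
\end{itemize}

Now let $v$ be a $D$-vertex. Write $m:=m(v)$, and let $j$ be the degree of $v$
in $G_{t,D}$.
\begin{itemize}
\item If $t=3$, then $m\ge 9$. Here $v$ gives 1 to each of $j$ neighbors, and at
most $1/2$ to each of its other neighbors in $S$. So it ends with at least
$m-6-\lfloor m/2\rfloor/2-j/2\ge 1-j/2$.
\item If $t=2$, then $m\ge 14-j$. So $v$ ends with at least
$m-6-\lfloor m/2\rfloor=\lceil m/2\rceil-6\ge 1-\lfloor j/2\rfloor$.
\end{itemize}

Finally, we add up the charges of the $D$-vertices in each component $H$ of
$G_{t,D}$. Every $t$-vertex of $H$ has degree $t$ in $H$. So if $H=K_{2,3}$,
then its $D$-vertices have $j=2$ when $t=3$, and have $j=3$ when $t=2$. By the
bounds above, each of them ends with nonnegative charge. Otherwise
$\|H\|\le|H|$, since (C2) fails. Let $b$ be the number of $D$-vertices in $H$.
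Then $\|H\|\le\|H\|/t+b$, so $\|H\|\le 2b$. Each $D$-vertex ends with at least
$1-j/2$, so together those in $H$ end with at least $b-\|H\|/2\ge 0$. Thus the
total charge is nonnegative, a contradiction.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs.
\emph{Combinatorica}, 12:125--134, 1992.

\bibitem{Bonamy} M.~Bonamy. Planar graphs with $\Delta\ge 8$ are
$(\Delta+1)$-edge-choosable. \emph{SIAM J. Discrete Math.}, 29:1735--1763, 2015.

\bibitem{BBFJ} M.~Bonamy, N.~Bousquet, C.~Feghali, and M.~Johnson. On a
conjecture of Mohar concerning Kempe equivalence of regular graphs.
\emph{J. Combin. Theory Ser. B}, 135:179--199, 2019.

\bibitem{Borodin} O.~V. Borodin. Generalization of a theorem of Kotzig and a
prescribed coloring of the edges of planar graphs. \emph{Math. Notes},
48:1186--1190, 1990.

\bibitem{BKW} O.~V. Borodin, A.~V. Kostochka, and D.~R. Woodall. List edge and
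list total colourings of multigraphs. \emph{J. Combin. Theory Ser. B},
71:184--204, 1997.

\bibitem{CCC} S.~Cambie, W.~Cames van Batenburg, and D.~W. Cranston. Optimally
reconfiguring list and correspondence colourings. arXiv:2204.07928.

\bibitem{CFM} D.~Chakraborty, C.~Feghali, and R.~Mahmoud. Kempe equivalent list
colorings revisited. \emph{J. Graph Theory}, 107:410--418, 2024.

\bibitem{CH} N.~Cohen and F.~Havet. Planar graphs with maximum degree
$\Delta\ge 9$ are $(\Delta+1)$-edge-choosable---a short proof.
\emph{Discrete Math.}, 310:3049--3051, 2010.

\bibitem{Cranston} D.~W. Cranston. Kempe equivalent list edge-colorings of
planar graphs. \emph{Discrete Math.}, 346:113180, 2023. arXiv:2110.06191.

\bibitem{CM} D.~W. Cranston and R.~Mahmoud. Kempe equivalent list colorings.
\emph{Combinatorica}, 44:125--153, 2024.

\bibitem{FJP} C.~Feghali, M.~Johnson, and D.~Paulusma. Kempe equivalence of
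colourings of cubic graphs. \emph{European J. Combin.}, 59:1--10, 2017.

\bibitem{Galvin} F.~Galvin. The list chromatic index of a bipartite multigraph.
\emph{J. Combin. Theory Ser. B}, 63:153--158, 1995.

\bibitem{LVM} M.~Las Vergnas and H.~Meyniel. Kempe classes and the Hadwiger
conjecture. \emph{J. Combin. Theory Ser. B}, 31:95--104, 1981.

\bibitem{Schauz} U.~Schauz. Mr.~Paint and Mrs.~Correct.
\emph{Electron. J. Combin.}, 16:R77, 2009.

\bibitem{Wang} H.~Wang. Degree-list Kempe equivalence for 3-connected graphs.
arXiv:2610.35701, 2026.

\bibitem{Zhu} X.~Zhu. On-line list colouring of graphs.
\emph{Electron. J. Combin.}, 16:R127, 2009.

\end{thebibliography}
}

\end{document}
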